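\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathsf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\begin{document}
\title{Triangulations of closed surfaces, bitrades and pairs of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the faces of a triangulated closed surface be properly coloured
black and white. Let $\cA_W$ and $\cA_B$ be the quotients of the free
abelian group on the vertices by the vertex sums of the white faces and
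of the black faces respectively. Blackburn and McCourt proved that
$\cA_W\cong\cA_B$ when the surface is a sphere.

This paper determines, for every closed surface, exactly which pairs
$(\cA_W,\cA_B)$ occur. Neither orientability nor vertex
$3$-colourability is assumed. The answer is an interlacing condition on
invariant factors. It follows that the isomorphism theorem holds for
the sphere and the projective plane, and for no other surface. The
pairs of groups arising from latin bitrades of each positive genus are
also determined, and the isomorphism theorem is extended to spheres of
higher dimension.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\Sigma$ be a closed connected surface of Euler characteristic
$\chi$. Let $\cG$ be a triangulation of $\Sigma$, that is, a $2$-cell
embedding of a finite loopless graph in which all faces are triangles.
Parallel edges are permitted, and $\cG$ is \emph{simple} if there are
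none. Suppose that $\cG$ is \emph{face $2$-coloured}: its faces are
divided into a white set $W$ and a black set $B$, and each edge borders
one face of each colour.

Write $F(V)$ for the free abelian group on the vertex set $V$, and
$\tilde\Delta\in F(V)$ for the sum of the vertices of a face $\Delta$.
We study the groups
\[
\cA_W=F(V)/\langle\tilde\Delta:\Delta\in W\rangle
\quad\text{and}\quad
\cA_B=F(V)/\langle\tilde\Delta:\Delta\in B\rangle .
\]
Cavenagh and Wanless~\cite{CW} conjectured, and Blackburn and
McCourt~\cite[Theorem~1]{BM} proved, that $\cA_W\cong\cA_B$ when
$\Sigma$ is the sphere. Our aim is to find the exact relationship
between the two groups on an arbitrary surface.

A finite abelian group $X$ has a unique expression
$X\cong\bigoplus_{i\geq1}\bZ_{\lambda_i(X)}$ in which
$\lambda_{i+1}(X)$ divides $\lambda_i(X)$ for all $i$; thus
$\lambda_i(X)=1$ for large $i$. For an integer $h\geq0$, we say that
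finite abelian groups $X$ and $Y$ \emph{$h$-interlace} if
\[
\lambda_{i+h}(X)\mid\lambda_i(Y)\quad\text{and}\quad
\lambda_{i+h}(Y)\mid\lambda_i(X)\qquad\text{for all }i\geq1.
\]
For $h=0$ this just means that $X\cong Y$. Our main results are as
follows.

\begin{theorem}
\label{thm:main}
Let $X$ and $Y$ be abelian groups. There is a face $2$-coloured
triangulation of $\Sigma$ with $\cA_W\cong X$ and $\cA_B\cong Y$ if and
only if there are finite subgroups $X_0\leq X$ and $Y_0\leq Y$ that
$h$-interlace, where one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $\Sigma$ is orientable, $h=2-\chi$ and
$X/X_0\cong Y/Y_0\cong\bZ\oplus\bZ$;
\item[\textup{(b)}] $\Sigma$ is nonorientable, $h=1-\chi$ and
$X/X_0\cong Y/Y_0\cong\bZ$;
\item[\textup{(c)}] $\chi\leq0$, $h=-\chi$ and
$X/X_0\cong Y/Y_0\cong\bZ_3$.
\end{enumerate}
A triangulation falls under \textup{(a)} exactly when it is vertex
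$3$-colourable.
\end{theorem}

\begin{theorem}
\label{thm:simple}
Whenever $h\geq1$, the triangulation in Theorem~\ref{thm:main} can be
chosen to be simple.
\end{theorem}

For the sphere only (a) can apply, and for the projective plane only
(b); in both cases $h=0$. On every other surface (a) or (b) is
available with $h\geq1$, and we may take $X_0=\bZ_2$ and $Y_0=0$. Hence:

\begin{corollary}
\label{cor:iso}
Every face $2$-coloured triangulation of the sphere or the projective
plane has $\cA_W\cong\cA_B$. Every other closed surface has a simple
face $2$-coloured triangulation with $\cA_W\not\cong\cA_B$.
\end{corollary}

The necessity of the condition in Theorem~\ref{thm:main} has a short
proof, and most of the work lies in the converse. When $h\geq1$ we cut
$\Sigma$ open to a polygon and triangulate the polygon in layers. A
layer acts on the white relations by an integer matrix, and on the
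black relations by its inverse adjoint. These matrices generate a whole
special linear group. A layer cannot be inverted, so at first this only
lets us prescribe the two groups at finitely many primes. A codimension
argument then removes the torsion at all other primes.

The paper is organised as follows. Section~\ref{sec:background} reviews
earlier work and gives the consequence for latin bitrades.
Sections~\ref{sec:gram} and~\ref{sec:polygons} contain the lemmas
needed for necessity and for sufficiency respectively.
Theorems~\ref{thm:main} and~\ref{thm:simple} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:comments} treats spheres of
higher dimension and poses two questions.

\section{Background and motivation}
\label{sec:background}

A \emph{latin bitrade} is a pair $(W,B)$ of disjoint nonempty partial
latin squares that occupy the same cells and have the same symbols in
each row and in each column. If each entry is regarded as a triangle on
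its row, column and symbol, the entries fit together along their edges.
The bitrade is called separated and connected when the result is a
connected surface, and the \emph{genus} of the bitrade is the genus of
this surface. For $g\geq1$, bitrades of genus $g$ are in this way the
same objects as simple, face $2$-coloured, vertex $3$-coloured
triangulations of the orientable surface of genus $g$;
see~\cite{CW,BMM}. The group $\cA_W$ governs the embeddings of $W$ in
abelian groups. Its torsion subgroup $\cC_W$ is called the
\emph{canonical group} of $W$.

Most previous work concerns the sphere. A spherical trade embeds in its
canonical group~\cite{CW,DHK}. The proof in~\cite{BM} identifies this
group with the sandpile group of an Eulerian digraph, and K\'alm\'an,
Lee and T\'othm\'er\'esz~\cite{KLT} gave a canonical form of this
identification. Cavenagh and Wanless asked which groups occur.
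McCourt~\cite{McCourt} showed that every finite abelian group occurs if
parallel edges are allowed. So the case of the sphere in
Theorem~\ref{thm:main} is due to~\cite{BM} and~\cite{McCourt}.
Bonetta-Martin and McCourt~\cite{BMM} realised many groups by simple
triangulations of the sphere, and showed that $\bZ_2^k$ cannot be so
realised when $k\geq2$. Thus the hypothesis $h\geq1$ cannot be dropped
from Theorem~\ref{thm:simple}.

For other surfaces, examples with $\cA_W\not\cong\cA_B$ are known on
the torus~\cite{CW} and on the nonorientable surface of
genus~$3$~\cite{BM}. The closest general result that we know of
is~\cite[Theorem~6]{BM}: in the vertex $3$-colourable case, $\cC_W$ and
$\cC_B$ are quotients of one finite sandpile group. This does not by
itself restrict the pair of isomorphism types. Case (a) of our theorems
gives the exact restriction, and so answers the analogue in positive
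genus of the question of Cavenagh and Wanless.

\begin{corollary}
\label{cor:bitrades}
Let $g\geq1$, and let $X$ and $Y$ be finite abelian groups. There is a
latin bitrade $(W,B)$ of genus $g$ with $\cC_W\cong X$ and
$\cC_B\cong Y$ if and only if $X$ and $Y$ $2g$-interlace.
\end{corollary}

For example, every finite abelian group is the canonical group of both
mates of some toroidal bitrade. A trade with canonical group $X$ can
have a mate with trivial canonical group, in genus $g\geq1$, precisely
when $X$ is generated by $2g$ elements.

Several of our ingredients have appeared elsewhere. Dynnikov and
Novikov~\cite{DN} studied the black and white triangle equations over
the real numbers; the identity~\eqref{eq:gram} and the trichotomy of
Lemma~\ref{lem:types} are in essence theirs. Interlacing of invariant
factors is familiar from the work of Thompson~\cite{Thompson} and
S\'a~\cite{Sa} on submatrices. The maps $T_i$ of
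Section~\ref{sec:polygons} are versions of the operations that attach a
boundary edge or spike to a planar electrical network; see~\cite{LP}.
The end of the proof of Lemma~\ref{lem:positive} is an instance of the
principle that coprime polynomials with no fixed prime divisor take
coprime values; see~\cite{BD}.

\section{Matrices with a common Gram matrix}
\label{sec:gram}

This section compares the white and black groups with their largest
natural common quotient, and then identifies that quotient.

\begin{lemma}
\label{lem:gram}
Let $P$ and $Q$ be $t\times v$ integer matrices with
$P^\tr P=Q^\tr Q$. Let $\Lambda_P$ and $\Lambda_Q$ be the subgroups of
$\bZ^v$ generated by their rows, and let $r$ be the rank of
$\Lambda=\Lambda_P+\Lambda_Q$. Then $r\leq t$, and the groups
$\Lambda/\Lambda_P$ and $\Lambda/\Lambda_Q$ are finite and
$(t-r)$-interlace.
\end{lemma}
\begin{proof}
The real row spaces of $P$ and $Q$ both equal that of $P^\tr P$. So
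both matrices have rank $r$, we have $h:=t-r\geq0$, and the groups
$X=\Lambda/\Lambda_P$ and $Y=\Lambda/\Lambda_Q$ are finite.

Write $P=P_1E$ and $Q=Q_1E$, where the rows of $E$ form a basis of
$\Lambda$. As $E$ has full row rank, $P_1^\tr P_1=Q_1^\tr Q_1$. We have
\[
X\cong\bZ^r/P_1^\tr\bZ^t,\qquad Y\cong\bZ^r/Q_1^\tr\bZ^t,\qquad
P_1^\tr\bZ^t+Q_1^\tr\bZ^t=\bZ^r .
\]
Thus $P_1^\tr$ induces a surjection $\bZ^t\to Y$. It vanishes on
$P_1\bZ^r$, because $P_1^\tr P_1=Q_1^\tr Q_1$. The Smith normal form of
$P_1$ shows that $\bZ^t/P_1\bZ^r\cong\bZ^h\oplus X$, and so $Y$ is a
quotient of $\bZ^h\oplus X$.

Put $k=\lambda_i(X)$. Then $kX$ is generated by $i-1$ elements, so $kY$
is generated by $h+i-1$ elements, and therefore $\lambda_{i+h}(Y)$
divides $k$. The other divisibility follows by symmetry.
\end{proof}

Let $\cH$ be the quotient of $F(V)$ by the elements $\tilde\Delta$ for
all faces $\Delta$, of either colour. Put $\cH_2=\bZ\oplus\bZ$,
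$\cH_1=\bZ$ and $\cH_0=\bZ_3$, so that $\cH_\tau$ has free rank $\tau$.

\begin{lemma}
\label{lem:types}
We have $\cH\cong\cH_\tau$ for some $\tau\in\{0,1,2\}$, and $\tau=2$ if
and only if $\cG$ is vertex $3$-colourable. If $\tau=2$ then $\Sigma$
is orientable, and if $\tau=1$ then $\Sigma$ is nonorientable.
\end{lemma}
\begin{proof}
Consider the equivalence relation on $V$ generated by the pairs $z,z'$
for which faces $xyz$ and $xyz'$ meet along an edge $xy$. Adjacent
faces carry the same multiset of classes, and hence so do all faces.
Moreover, the relations of $\cH$ amount to identifying equivalent
vertices and imposing the relation of a single face. So, according as
there are three classes, two or one, $\cH$ is
\[
\langle a,b,c\mid a+b+c=0\rangle,\qquad
\langle a,b\mid 2a+b=0\rangle\qquad\text{or}\qquad
\langle a\mid 3a=0\rangle .
\]
Three classes form a proper $3$-colouring. Conversely, a proper
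$3$-colouring is constant on classes, and so forces there to be three
of them. In that case we orient $\Sigma$ by giving white faces the
cyclic order $abc$ and black faces the reverse order.

Suppose that every face has classes $a,a,b$ and that $\Sigma$ is
oriented. Direct each edge with both ends in $a$ so that its white face
is on its left. Around a vertex of $a$, consecutive directed edges are
two faces apart, so the vertex is a source or a sink. The sources, the
sinks and the class $b$ form a proper $3$-colouring, which is a
contradiction.
\end{proof}

\section{Triangulated polygons}
\label{sec:polygons}

Let $m\geq3$ and $n=m-1$. A \emph{marked polygon} is a disc with
corners $x_1,\ldots,x_{2m}$ (subscripts are taken modulo $2m$) in which
$m$ sides are marked white and $m$ are marked black. The mark on a side
is the colour required of the triangle that will meet it from within.
The polygon is \emph{alternating} if $x_ix_{i+1}$ is white exactly when
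$i$ is odd. This section shows that the relations imposed on the
corners by triangulating such a polygon can be chosen with great
freedom.

Suppose that the two sides at $x_i$ have different marks. A \emph{move
at $i$} places a new vertex $x_i'$ inside the polygon, joins it to
$x_{i-1}$, $x_i$ and $x_{i+1}$, and colours the two new triangles as
the marks require. What remains is a marked polygon with $x_i'$ in
position $i$, and with the two marks there interchanged.

Let $F$ be the free abelian group on $x_1,\ldots,x_{2m}$. Let $L_i$ and
$R_i$ be the involutions of $F$ that fix $x_j$ for $j\neq i$ and satisfy
\[
L_ix_i=-x_i-x_{i-1},\qquad R_ix_i=-x_i-x_{i+1}.
\]
If $x_{i-1}x_i$ was marked white, the new white relation reads
$x_i'=L_ix_i$ and the new black relation reads $x_i'=R_ix_i$. Otherwise
$L_i$ and $R_i$ change places. So, after a sequence of moves, the white
relations serve only to eliminate the new vertices. They express the
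corner now in position $j$ as $\phi_Wx_j$, where $\phi_W$ is the
product, from left to right, of the appropriate involutions. We call
$\phi_W$ the \emph{white substitution} of the sequence. The \emph{black
substitution} $\phi_B$ is obtained by interchanging the letters $L$
and~$R$.

Write $u_i$ for the coefficient of $x_i$ in $u\in F$, and define
\[
U=\Big\{u\in F:\sum_{i\text{ odd}}u_i=\sum_{i\text{ even}}u_i=0\Big\},
\qquad \delta_i=(-1)^i(x_{i-1}-x_{i+1}).
\]
The $\delta_i$ generate $U$, and $\delta_1,\ldots,\delta_{2n}$ is a
basis. A combination $\sum g_i\delta_i$ is zero exactly when $g_i$
depends only on the parity of $i$, that is, when the functional
$u\mapsto\sum g_iu_i$ vanishes on $U$. As $U$ is a direct summand of
$F$, the rule
\[
(\delta_i,u)=u_i
\]
therefore defines a unimodular bilinear form on $U$. It is symmetric,
since $(\delta_i,\delta_{i+1})=(\delta_{i+1},\delta_i)=(-1)^{i+1}$ and
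$(\delta_i,\delta_j)=0$ for $j\neq i\pm1$.

For $M\in\SL(U)$, define $M^\vee$ by $(Mu,M^\vee u')=(u,u')$. For
$a,b\in U$ with $(a,b)=0$, let $T(a,b)$ be the transvection
$u\mapsto u+(b,u)a$. Then $T(a,b)$ is a homomorphism in each argument
separately, and
\begin{equation}
\label{eq:transvections}
T(a,b)^\vee=T(-b,a),\qquad M\,T(a,b)\,M^{-1}=T(Ma,M^\vee b).
\end{equation}
Put
\[
T_i=T(\delta_i,\delta_i),\qquad
S=T(\delta_3-\delta_2,\delta_3-\delta_4),\qquad
\cT=\{S,T_1,\ldots,T_{2m}\}.
\]
A \emph{round} is a product
$S^kT_2^{k'}T_4^{k''}T_1^{k_1}T_2^{k_2}\cdots T_{2m}^{k_{2m}}$ with
integer exponents. Let $\cM$ be the set of nonempty products of rounds
in which every exponent is positive. Finally, let
\[
\Gamma=\{u\in U:u_i=u_{i+1}\text{ for all odd }i\}.
\]
This is a direct summand of $U$ of rank $n$. It is generated by the
elements $(x_i+x_{i+1})-(x_{i+2}+x_{i+3})=\delta_{i+1}-\delta_{i+2}$
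with $i$ odd, and so
$\Gamma^\perp=\{u\in U:u_i=u_{i+1}\text{ for all even }i\}$.

\begin{lemma}
\label{lem:filling}
Let $M\in\cM$. An alternating polygon can be triangulated so that, once
the interior vertices have been eliminated, the white relations
generate $M\Gamma$ and the black relations generate
$M^\vee\Gamma^\perp$. The triangulation is formed by a sequence of
moves, with at least one in each position, after which one further
vertex is joined to all corners of the remaining polygon.
\end{lemma}
\begin{proof}
Two consecutive moves at $i$ restore the marks. In an alternating
polygon their white substitution is $L_iR_i$ for even $i$ and $R_iL_i$
for odd $i$. In both cases this is $u\mapsto u+u_i\delta_i$, which
restricts to $T_i$ on $U$. The black substitution is its inverse, and
so restricts to $T_i^\vee$.

Now let $k,k',k''\geq1$. Make one move at $2$, one at $4$, then $2k$ at
$3$, then $2k'-1$ at $2$, and then $2k''-1$ at $4$. These moves are
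permitted and restore the marks. The involutions with subscript $2$
commute with those with subscript $4$. So, with $J=L_2L_4$, the white
substitution is
\[
(JL_3R_3J)^k\,(L_2R_2)^{k'}(L_4R_4)^{k''}.
\]
We have $L_3R_3u=u-u_3\delta_3$, $(Ju)_3=u_3-u_4$ and
$J\delta_3=\delta_2-\delta_3$. Hence
\[
JL_3R_3Ju=u+(u_3-u_4)(\delta_3-\delta_2),
\]
and this map restricts to $S$. For the black substitution put
$J'=R_2R_4$. Then $(J'u)_3=u_3-u_2$ and $J'\delta_3=\delta_4-\delta_3$,
so that
\[
J'R_3L_3J'u=u+(u_3-u_2)(\delta_4-\delta_3).
\]
By~\eqref{eq:transvections} this map restricts to $S^\vee$.

Concatenating sequences of these two kinds, we obtain a sequence whose
white and black substitutions restrict to $M$ and $M^\vee$, and which
leaves an alternating polygon. Join a new vertex $s$ to its corners.
The new white relations are $s+\phi_W(x_i+x_{i+1})=0$ for odd $i$, and
eliminating $s$ leaves $\phi_W\Gamma=M\Gamma$. In the same way the
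black relations leave $\phi_B\Gamma^\perp=M^\vee\Gamma^\perp$.
\end{proof}

\begin{lemma}
\label{lem:generation}
The set $\cT$ generates the group $\SL(U)$.
\end{lemma}
\begin{proof}
Let $G$ be the group generated by $\cT$. By~\eqref{eq:transvections},
\[
T_3^{-1}ST_3=T(-\delta_2,-\delta_4)=T(\delta_2,\delta_4)\in G.
\]
Suppose that $T(\delta_i,\delta_j)\in G$, that $j'=j\pm1$ and that
$(\delta_i,\delta_{j'})=0$. Conjugating by $T_{j'}$ gives
$T(\delta_i,\delta_j\pm\delta_{j'})\in G$, and hence
$T(\delta_i,\delta_{j'})\in G$. The same argument applies to the first
subscript.

So if $T(\delta_i,\delta_{i+2})\in G$, then $T(\delta_i,\delta_j)\in G$
for $j=i+3,\ldots,i+2m-2$ in turn, and from $T(\delta_i,\delta_{i+3})$
we also obtain $T(\delta_{i+1},\delta_{i+3})$. By induction, and since
$T_i\in G$, we have $T(\delta_i,\delta_j)\in G$ whenever $j\neq i\pm1$.
For fixed $i$ these $\delta_j$ generate
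$\{u\in U:u_i=0\}=\delta_i^\perp$. Thus $T(\delta_i,b)\in G$ for every
$b\in\delta_i^\perp$. These maps include all elementary matrices with
respect to the basis $\delta_1,\ldots,\delta_{2n}$, and so $G=\SL(U)$.
\end{proof}

Lemma~\ref{lem:generation} needs exponents of both signs, whereas
Lemma~\ref{lem:filling} allows only positive ones. The next lemma
bridges this gap.

\begin{lemma}
\label{lem:positive}
Let $1\leq d<n$, and let $\alpha_W,\alpha_B:U\to\bZ^d$ be surjective
homomorphisms. For $M\in\SL(U)$ put
\[
D_W(M)=\alpha_W(M\Gamma),\qquad D_B(M)=\alpha_B(M^\vee\Gamma^\perp).
\]
Let $M',M''\in\SL(U)$. Suppose that $D_W(M')$ and $D_B(M')$ have finite
index in $\bZ^d$, and that $D_W(M'')=D_B(M'')=\bZ^d$. Then some
$M\in\cM$ satisfies $D_W(M)=D_W(M')$ and $D_B(M)=D_B(M')$.
\end{lemma}
\begin{proof}
Fix bases of $\Gamma$ and $\Gamma^\perp$. Let $\mu_W(M)$ and $\mu_B(M)$
be the vectors of $d\times d$ minors of the $d\times n$ matrices of
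$\alpha_WM|_\Gamma$ and $\alpha_BM^\vee|_{\Gamma^\perp}$. Their entries
are integer polynomials in the entries of $M$. When $\mu_W(M)\neq0$,
the index of $D_W(M)$ is the greatest common divisor of the entries of
$\mu_W(M)$, and likewise for $B$.

By Lemma~\ref{lem:generation}, each element of $\SL(U)$ is a product of
rounds. Since $T^k=1+k(T-1)$ for $T\in\cT$, adding multiples of an
integer $N\geq1$ to the exponents does not alter the product modulo
$N$. So each element of $\SL(U)$ is congruent modulo $N$ to an element
of $\cM$.

\medskip\noindent
\emph{Step 1. There are $M_1,M_2\in\cM$ such that $\mu(M_1M_2)$ and
$\mu(M_1TM_2)$ are linearly independent for all $T\in\cT$ and both
$\mu\in\{\mu_W,\mu_B\}$.}

Each of these finitely many conditions defines a Zariski open subset of
the irreducible variety $\SL_{2n}(\bC)\times\SL_{2n}(\bC)$. We check
that each subset is nonempty. Take $\mu=\mu_W$; the other case is the
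same, with $T^\vee$ in place of $T$. As $T-1$ has rank one and square
zero, there is a basis $w_1,\ldots,w_{2n}$ of $U\otimes\bC$ with
$Tw_{d+1}=w_{d+1}+w_1$ and $Tw_j=w_j$ for $j\neq d+1$. Since
$d<n<2n$, we can choose $M_2$ to map the basis of $\Gamma$ to
$w_1,\ldots,w_n$, and $M_1$ so that $\alpha_WM_1$ reads off the
coefficients of $w_1,\ldots,w_d$. The matrix for $M_1M_2$ is then
$(I_d\mid0)$, and the matrix for $M_1TM_2$ has one extra entry $1$, in
position $(1,d+1)$. Their vectors of minors are independent.

As $\SL_{2n}(\bZ)$ is Zariski dense in $\SL_{2n}(\bC)$, some pair of
integer matrices satisfies all the conditions. The vectors concerned
remain independent modulo a sufficiently large prime $p$. We may
therefore replace the two matrices by elements of $\cM$ congruent to
them modulo $p$.

\medskip\noindent
\emph{Step 2. A family that degenerates only in codimension two.}

Let $\Pi(\mathbf{k})$ be a product of a fixed positive number of rounds
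with variable exponents $\mathbf{k}=(k_1,\ldots,k_l)$, and put
$M(\mathbf{k})=M_1\Pi(\mathbf{k})M_2$. If enough rounds are used, there
are $\mathbf{k}',\mathbf{k}''\in\bZ^l$ with $M(\mathbf{k}')=M'$ and
$M(\mathbf{k}'')=M''$.

Let $\mu\in\{\mu_W,\mu_B\}$. Changing $k_j$ changes $M(\mathbf{k})$ and
$M(\mathbf{k})^\vee$ by multiples of matrices of rank one. So the
entries of $\mu(M(\mathbf{k}))$ are polynomials of degree at most one
in each variable. Suppose that they have a common factor
$f\in\bC[\mathbf{k}]$ involving $k_j$. Then $\mu(M(\mathbf{k}))/f$ does
not involve $k_j$. The values of $\mu(M(\mathbf{k}))$ at the origin and
at the $j$th unit vector are therefore dependent, contrary to Step~1.
So there is no nonconstant common factor, and
\[
Z=\{\mathbf{k}\in\bC^l:\mu_W(M(\mathbf{k}))=0\text{ or }
\mu_B(M(\mathbf{k}))=0\}
\]
has dimension at most $l-2$. By hypothesis,
$\mathbf{k}',\mathbf{k}''\notin Z$.

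\medskip\noindent
\emph{Step 3. Choosing the exponents.}

For $\mathbf{c}\in\bC^l$, consider the curve
\[
\kappa(z)=(1-z)\mathbf{k}'+z\mathbf{k}''+z(z-1)\mathbf{c}.
\]
The vectors $\mathbf{c}$ for which it meets $Z$ form the image of
$Z\times(\bC\setminus\{0,1\})$ under a morphism, and so lie in a proper
subvariety of $\bC^l$. Choose $\mathbf{c}$ outside this subvariety,
with positive integer entries. For each colour, the entries of
$\mu(M(\kappa(z)))$ are then polynomials in $\bZ[z]$ with no common
complex root. So there is a positive integer $\rho$ that lies in the
ideal of $\bZ[z]$ which they generate, for both colours.

Let $e\geq1$ satisfy $e\bZ^d\subseteq D_W(M')\cap D_B(M')$. Choose an
integer $z$ with $z\equiv0\pmod{e^2}$, with $z\equiv1\pmod p$ for all
primes $p$ that divide $\rho$ but not $e$, and so large that all
entries of $\kappa(z)$ are positive. Put $M=M(\kappa(z))\in\cM$.

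The group $G=\bZ^d/D_W(M)$ is finite, of order dividing $\rho$. If a
prime $p$ divides $\rho$ but not $e$, then $M\equiv M''\pmod p$, and so
$p$ does not divide $|G|$. Hence a power of $e$ annihilates $G$. Next,
$M\equiv M'\pmod{e^2}$ gives
\[
D_W(M)+e^2\bZ^d=D_W(M')\supseteq e\bZ^d .
\]
Thus $eG=e^2G$, and so $eG=0$. Therefore $e^2\bZ^d\subseteq D_W(M)$,
and $D_W(M)=D_W(M')$. The same argument applies to $D_B$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:simple}}
\label{sec:proof}

Throughout this section, cases (a), (b) and (c) correspond to $\tau=2$,
$1$ and $0$. In each case $h=\tau-\chi$, and the prescribed quotient is
$\cH_\tau$.

\subsection{The condition is necessary}

Let $\cG$ be a face $2$-coloured triangulation of $\Sigma$. Counting
edges gives $|W|=|B|=t$, say, and $\chi=|V|-3t+2t=|V|-t$. Let $P$ and
$Q$ be the $t\times|V|$ incidence matrices of the white and black
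faces. Then
\begin{equation}
\label{eq:gram}
P^\tr P=Q^\tr Q .
\end{equation}
Indeed, on either side the $(x,y)$ entry is the number of edges joining
$x$ and $y$ if $x\neq y$, and is half the degree of $x$ if $x=y$.

In the notation of Lemma~\ref{lem:gram}, the groups
$X_0=\Lambda/\Lambda_P$ and $Y_0=\Lambda/\Lambda_Q$ are finite
subgroups of $\cA_W$ and $\cA_B$, both with quotient $\cH$. By
Lemma~\ref{lem:types}, $\cH\cong\cH_\tau$ for some $\tau$. So
$r=|V|-\tau$, and $X_0$ and $Y_0$ $h$-interlace for
$h=t-r=\tau-\chi\geq0$. In particular $\chi\leq0$ when $\tau=0$. The
assertions about orientability and $3$-colourability are those of
Lemma~\ref{lem:types}.

\subsection{The construction when $h\geq1$}

Let $\Sigma$, $\tau$, $X$ and $Y$ satisfy the condition of
Theorem~\ref{thm:main}, with $h\geq1$. Note that then $\chi\leq0$. We
construct a simple triangulation.

\medskip\noindent
\emph{Cutting the surface open.} Present $\Sigma$ as a polygon glued
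according to the standard word $a_1a_2a_1^{-1}a_2^{-1}\cdots$ or
$a_1a_1a_2a_2\cdots$ in $2-\chi$ letters. Subdivide every letter into
$\ell\geq3$ edges. This gives a polygon with $2m$ sides, where
$m=(2-\chi)\ell$. Its boundary is glued to a simple graph $K$ with $m$
edges and $n+\chi$ vertices, where $n=m-1$. Any three consecutive
corners are distinct vertices of $K$. Take $\ell$ so large that
$d:=n-h$ is positive and that $X_0$ and $Y_0$ can each be generated by
$d-1$ elements.

Encode the marks white and black as $+1$ and $-1$. Mark the sides in
the first occurrence of each letter so that their sum is $0$ modulo
$3$, except that if $\tau=0$ the sums for $a_1$ and $a_2$ are to be $1$
and $2$. Give each remaining side the opposite mark to the side glued
to it. Label the corners by elements of $\bZ_3$, starting from $0$ at
the beginning of the word and adding each mark as its side is
traversed. The labels define a surjection
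\[
\nu:F\to\big\langle[0],[1],[2]\mid[0]+[1]+[2]=0\big\rangle .
\]

Let $\cF$ be the free abelian group on the vertices of $K$, and let
$\alpha:F\to\cF$ be the gluing map. Then $\cF/\alpha(\ker\nu)$ is
obtained from the target of $\nu$ by identifying the labels of corners
that are glued together. If $\tau=2$, such corners have equal labels.
If $\tau=1$, they have labels $c$ and $-c$, and $c\neq0$ occurs. If
$\tau=0$, the first four letters of the word start at labels $0,1,0,2$,
and these four corners are glued together. So in every case
\begin{equation}
\label{eq:quotient}
\cF/\alpha(\ker\nu)\cong\cH_\tau .
\end{equation}

A move interchanges two adjacent unequal marks, so some sequence of
moves makes the polygon alternating. Perform such a sequence, with
substitutions $\phi_W$ and $\phi_B$, and let $K'$ be the enlarged
graph. The free abelian group on the vertices of $K'$, taken modulo the
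white triangles created so far, is $\cF$. The corners of the
alternating polygon are sent into it by $\alpha_W=\alpha\phi_W$. The
same holds for the black triangles, with $\alpha_B=\alpha\phi_B$.

When a move is made at $i$, the corners in positions $i\pm1$ have one
label and the corner in position $i$ has another. Give the new vertex
the third label. Then consecutive labels still differ by the mark
between them, and each new triangle carries all three labels. So
$\nu\phi_W$ and $\nu\phi_B$ both equal the label map of the alternating
polygon. That polygon has two labels, occurring alternately, and so its
label map has kernel $U$. Hence $\phi_WU=\phi_BU=\ker\nu$, and
\[
\alpha_W(U)=\alpha_B(U)=E,\qquad\text{where }E=\alpha(\ker\nu).
\]
By~\eqref{eq:quotient}, $E$ is free of rank $n+\chi-\tau=d$.

\medskip\noindent
\emph{An orthogonality relation.} Let $N_W$ and $N_B$ be the kernels of
$\alpha_W$ and $\alpha_B$ on $U$. They are direct summands of rank
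$n+h$. We claim that
\begin{equation}
\label{eq:orthogonal}
N_B^\perp\subseteq N_W .
\end{equation}
Let $f,g:\cF\to\bZ$ be homomorphisms. Extend them to the vertices of
$K'$ so that $f$ sums to zero on white triangles and $g$ sums to zero
on black triangles. Their values at the corners of the alternating
polygon are $f_i=f(\alpha_Wx_i)$ and $g_i=g(\alpha_Bx_i)$. Give an edge
$xy$ of $K'$ the weight
\[
f(x)g(y)+f(y)g(x)+\tfrac12\big(f(x)g(x)+f(y)g(y)\big).
\]
The weights around any triangle $\Delta$ sum to
$f(\tilde\Delta)g(\tilde\Delta)=0$. Every edge has one white side and
one black side, where a side facing the polygon takes the colour of its
mark. So the white and black sides of the polygon have equal total
weight. The terms $f_ig_i$ cancel, leaving
$\sum_i(-1)^i(f_ig_{i+1}+f_{i+1}g_i)=0$. With
$\hat g=\sum_ig_i\delta_i$, this says that $f(\alpha_W\hat g)=0$. As $f$
is arbitrary, $\hat g\in N_W$. On the other hand
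$(\hat g,u)=g(\alpha_Bu)$ for $u\in U$. So any $u\in N_W^\perp$ has
$g(\alpha_Bu)=0$ for all $g$. Thus $N_W^\perp\subseteq N_B$,
and~\eqref{eq:orthogonal} follows on taking orthogonal complements.

\medskip\noindent
\emph{Prescribing both sets of relations.} Let $D_W$ and $D_B$ be any
subgroups of finite index in $E$ whose quotients $h$-interlace. We
claim that some $M\in\SL(U)$ satisfies
\begin{equation}
\label{eq:target}
\alpha_W(M\Gamma)=D_W\quad\text{and}\quad
\alpha_B(M^\vee\Gamma^\perp)=D_B .
\end{equation}
Put $\xi_i=\lambda_i(E/D_W)$ and $\eta_i=\lambda_i(E/D_B)$. Choose bases
$y_1,\ldots,y_d$ and $z_1,\ldots,z_d$ of $E$ such that the $\xi_iy_i$
generate $D_W$ and the $\eta_iz_i$ generate $D_B$. The form identifies
$N_B^\perp$ with the dual of $U/N_B\cong E$. So $N_B^\perp$ has a basis
$p_1,\ldots,p_d$ with $\alpha_Bu=\sum_{j\leq d}(p_j,u)z_j$ for $u\in U$.
By~\eqref{eq:orthogonal}, it extends to a basis
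$p_1,\ldots,p_n,q_{d+1},\ldots,q_n$ of $N_W$. Choose
$q_1,\ldots,q_d\in U$ with $\alpha_Wq_i=y_i$. The $p_j$ and $q_i$ form a
basis of $U$; let $p_j^*$ and $q_i^*$ form the dual basis.

Let $\Theta$ be the $n\times n$ matrix with
\[
\Theta_{i,i+h}=\xi_i\quad\text{and}\quad\Theta_{i+h,i}=\eta_i
\qquad(1\leq i\leq d),
\]
and with all other entries zero. The elements
$p_j+\sum_i\Theta_{ij}q_i$ generate a direct summand $\Gamma_0$ of rank
$n$, and the elements $q_i^*-\sum_j\Theta_{ij}p_j^*$ generate
$\Gamma_0^\perp$. So $\alpha_W(\Gamma_0)$ is generated by
\[
\xi_{j-h}y_{j-h}+\eta_jy_{j+h}\qquad(1\leq j\leq n),
\]
where a term is omitted if the subscript of $y$ lies outside
$\{1,\ldots,d\}$. Since $\xi_{j+h}$ divides $\eta_j$, these elements
lie in $D_W$. For the same reason, descending induction on $i=j-h$
shows that each $\xi_iy_i$ is a combination of them. Thus
$\alpha_W(\Gamma_0)=D_W$. Similarly $\alpha_B(\Gamma_0^\perp)$ is
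generated by the elements $\eta_{i-h}z_{i-h}+\xi_iz_{i+h}$, and it
equals $D_B$ because $\eta_{i+h}$ divides $\xi_i$. Now $\SL(U)$ is
transitive on direct summands of rank $n$, so we may take $M$ with
$M\Gamma=\Gamma_0$. Then $M^\vee\Gamma^\perp=\Gamma_0^\perp$, which
proves the claim.

\medskip\noindent
\emph{Completing the triangulation.} By~\eqref{eq:quotient} there is a
surjection $\cF\to X/X_0$ with kernel $E$, and $\cF$ has a basis with
at least $d-1$ members in $E$. Lift the surjection to $X$, sending
those members to a generating set of $X_0$. The lift is onto, so its
kernel $D_W\subseteq E$ satisfies $\cF/D_W\cong X$ and
$E/D_W\cong X_0$. Define $D_B$ from $Y$ in the same way.

The claim provides a solution $M'$ of~\eqref{eq:target} for this pair,
and a solution $M''$ for the pair $(E,E)$. Since $h\geq1$ we have
$d<n$, and Lemma~\ref{lem:positive} gives a solution $M\in\cM$ for
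$(D_W,D_B)$. Fill the alternating polygon as in
Lemma~\ref{lem:filling}. We obtain a face $2$-coloured triangulation of
$\Sigma$ with
\[
\cA_W\cong\cF/D_W\cong X\quad\text{and}\quad\cA_B\cong\cF/D_B\cong Y .
\]

It remains to check simplicity. The graph $K$ is simple. Each move
joins a new vertex to three distinct old ones, and preserves the
property that any three consecutive corners are distinct vertices. When
the last vertex is added there has been a move in every position, so
the corners to which it is joined are all distinct. This proves
Theorem~\ref{thm:simple}, and Theorem~\ref{thm:main} for $h\geq1$.

\subsection{The construction when $h=0$}

Four cases remain: the sphere in (a), the projective plane in (b), and
the torus and the Klein bottle in (c). We use three local operations,
each depending on an integer $a\geq1$. To \emph{open} an edge $xy$ is
to double it and to place in the resulting digon a new vertex $s$,
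joined to $x$ and $y$. This creates one triangle of each colour, both
with vertex sum $\sigma=x+y+s$, and we may use $\sigma$ as a generator
in place of $s$.

\emph{Subdivision.} Let a white face $\Delta$ and a black face
$\Delta'$ share an edge. Put $2a-2$ new vertices on this edge, join
them to the third vertex of each face, and extend the colouring. The
$2a-1$ new white relations eliminate the new vertices and leave only
their alternating sum. So in $\cA_W$ the relation $\tilde\Delta=0$ is
replaced by $a\tilde\Delta=(a-1)\tilde\Delta'$. Likewise, in $\cA_B$
the relation $\tilde\Delta'=0$ is replaced by
$a\tilde\Delta'=(a-1)\tilde\Delta$.

\emph{Inflation.} Open an edge of a white face $\Delta$, and subdivide
the edge between $\Delta$ and the new black face. In $\cA_W$ we have
$\sigma=0$, and $\tilde\Delta=0$ is replaced by $a\tilde\Delta=0$. The
group $\cA_B$ gains a generator $\theta=\tilde\Delta-\sigma$ and the
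relation $a\theta=\tilde\Delta$. A black face is inflated in the same
way.

\emph{Adding a summand.} Open any edge and inflate the new white face.
Then $\cA_W$ gains a generator $\sigma$ with $a\sigma=0$, and $\cA_B$
gains a generator $\theta$ with $a\theta=0$. So both groups gain a
direct summand $\bZ_a$.

By the last operation, for the sphere and the projective plane it is
enough to treat $X_0=Y_0=0$. For the sphere, glue two triangles along
their boundaries. For the projective plane, take a hexagon with corners
$x,y,z,x,y,z$ and antipodal boundary points identified, and join its
centre $s$ to the corners. The relations of either colour are
$s+x+y=s+y+z=s+z+x=0$, and they define $\bZ$.

For the torus, take a white copy and a black copy of each face of a
tetrahedron $v_1v_2v_3v_4$. Along each of its edges, glue every white
face to the black copy of the neighbouring face. For the Klein bottle
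do the same, except that along $v_1v_2$ each of the two white faces is
glued to its own black copy. In both cases the six triangles at each
vertex form a single cycle, so we have a connected surface with
$\chi=4-12+8=0$. An orientation of the tetrahedron orients the first
surface. In the second, the unchanged gluings connect all eight faces
and force this same orientation up to sign, and the changed gluings
violate it.

Put $\omega=v_1+v_2+v_3+v_4$. The faces have sums
$\sigma_i=\omega-v_i$, and
\[
F(V)=\langle\omega,\sigma_1,\ldots,\sigma_4\mid
3\omega=\sigma_1+\sigma_2+\sigma_3+\sigma_4\rangle .
\]
On either surface, subdividing the edge between the white face with sum
$\sigma_1$ and the black face with sum $\sigma_2$ gives
\begin{equation}
\label{eq:first}
\cA_W\cong\cA_B\cong\bZ_{3a}.
\end{equation}
If instead we inflate these two faces, with parameters $a$ and $b$
respectively, we obtain
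\begin{equation}
\label{eq:second}
\cA_W\cong\bZ_{3a}\oplus\bZ_b,\qquad\cA_B\cong\bZ_a\oplus\bZ_{3b}.
\end{equation}

Now let $X_0\cong Y_0$ have index $3$ in the finite groups $X$ and $Y$.
Write $X$ as a direct sum of cyclic groups of prime power order. Among
the generators outside $X_0$ choose one of least order, and subtract
multiples of it from the other such generators to bring them into
$X_0$. This shows that $X\cong\bZ_{3a}\oplus X'$ and
$X_0\cong\bZ_a\oplus X'$, where $a\geq1$ is a power of $3$. Similarly
$Y\cong\bZ_{3b}\oplus Y'$ and $Y_0\cong\bZ_b\oplus Y'$. If $a=b$ then
$X'\cong Y'$, and we add summands to~\eqref{eq:first}. If $a\neq b$
then $X'\cong\bZ_b\oplus G$ and $Y'\cong\bZ_a\oplus G$ for some $G$,
and we add summands to~\eqref{eq:second}. This completes the proof of
Theorem~\ref{thm:main}.\qed

\medskip
None of our constructions has two faces of the same colour on the same
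three vertices. So Theorem~\ref{thm:main} is unaffected if, as
in~\cite{BM}, a face is taken to be determined by its colour and its
vertices. We also note that the torus in Figure~4(ii) of the arXiv
version of~\cite{BM}, which has $\cA_W\cong\bZ\oplus\bZ$, is listed
there as not vertex $3$-colourable. In fact its vertices $b$ and $c$
may share a colour, in agreement with Theorem~\ref{thm:main}.

\section{Comments}
\label{sec:comments}

We first extend the theorem of~\cite{BM} in a second direction, by
raising the dimension, and then record what is left open.

\subsection{Higher dimension}

Let $\cK$ be a simplicial complex homeomorphic to the sphere of
dimension $q\geq2$. Suppose that its vertices are properly
$(q+1)$-coloured, and that its facets are properly $2$-coloured, with
colour classes $W$ and $B$. For $0\leq j\leq q$, let $\cA_W^{(j)}$ be
the abelian group generated by the faces with $j$ vertices, subject to
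the relations that those in any white facet sum to zero. Define
$\cA_B^{(j)}$ similarly. The case $q=2$, $j=1$ of the following theorem
is the isomorphism $\cA_W\cong\cA_B$.

\begin{theorem}
\label{thm:dimension}
The torsion subgroups of $\cA_W^{(j)}$ and $\cA_B^{(q-j)}$ are
isomorphic. If $q=2j$, then $\cA_W^{(j)}\cong\cA_B^{(j)}$.
\end{theorem}
\begin{proof}
We use the following standard facts~\cite[Chapters II and~III]{Stanley}.
Let $\bF$ be any field, and let $\theta_i$ be the sum of the vertices
of colour $i$ in the face ring $\bF[\cK]$. Then $\bF[\cK]$ is a free
module over $\bF[\theta_0,\ldots,\theta_q]$, with a homogeneous basis
having $h_i$ elements of degree $i$. The numbers $h_0,\ldots,h_{q+1}$
do not depend on $\bF$, they sum to $|W|+|B|$, and they satisfy
$h_i=h_{q+1-i}$.

For a face $\sigma$, let $\mathbf{1}_\sigma\in\bZ^{W\cup B}$ be the
indicator of the facets containing it. Let $\Omega_j$ be the group
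generated by the $\mathbf{1}_\sigma$ with $|\sigma|=j$. It also
contains those with $|\sigma|<j$, as we see by summing over the
extensions of $\sigma$ by a vertex of a missing colour. The ring
homomorphism $\bF[\cK]\to\bF^{W\cup B}$ given by
$v\mapsto\mathbf{1}_{\{v\}}$ is onto and sends each $\theta_i$ to $1$.
So it sends the homogeneous basis to a spanning set, which is a basis
by counting. Restricting to degree at most $j$, we find that the image
of $\Omega_j$ spans a space of dimension $h_0+\cdots+h_j$ over every
field. Hence $\Omega_j$ is a direct summand of $\bZ^{W\cup B}$ of this
rank.

Give $\bZ^{W\cup B}$ the unimodular form
$\sum_{w\in W}x_wy_w-\sum_{b\in B}x_by_b$. If $|\sigma|+|\sigma'|=q$,
then $\sigma\cup\sigma'$ misses some colour. Exchanging the vertex of
that colour pairs the white facets containing $\sigma\cup\sigma'$ with
the black ones. So $\Omega_j$ and $\Omega_{q-j}$ are orthogonal. They
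are direct summands of complementary ranks, and therefore
$\Omega_{q-j}=\Omega_j^\perp$.

The cokernels of an integer matrix and of its transpose have isomorphic
torsion subgroups. So $\cA_W^{(j)}$ has the same torsion as the
cokernel of the projection $\Omega_j\to\bZ^W$. The transpose of this
projection is the natural map $\bZ^W\to\bZ^{W\cup B}/\Omega_{q-j}$. Its
cokernel is that of the projection $\Omega_{q-j}\to\bZ^B$, which has
the same torsion as $\cA_B^{(q-j)}$. Finally, if $q=2j$ then
$\Omega_j$ is orthogonal to itself. The two relation matrices then
satisfy~\eqref{eq:gram}, and so the free ranks agree as well.
\end{proof}

The orthogonality used here is known modulo $2$ in the theory of
quantum codes; see, for instance,~\cite{VB}.

\subsection{Some open problems}

Theorem~\ref{thm:simple} does not cover the four cases with $h=0$. For
the sphere, the following is the question of Cavenagh and Wanless that
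is partly answered in~\cite{BMM}.

\begin{question}
When $h=0$, which of the pairs in Theorem~\ref{thm:main} arise from
simple triangulations?
\end{question}

The proof of Lemma~\ref{lem:positive} gives no useful bound on the
number of triangles.

\begin{question}
Fix $g\geq1$. Can every pair $(X,Y)$ in Corollary~\ref{cor:bitrades} be
realised by a bitrade whose size is bounded by a polynomial in
$\log(|X||Y|)$?
\end{question}

\end{document}
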